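\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1 \rangle}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\MM}{\mathcal{M}^2}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title{Gauge mediation and the parity breaking ground state of the
minimal supersymmetric Left-Right model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal supersymmetric Left-Right model with a singlet has a continuous
family of supersymmetric vacua, most of which break electric charge. Gauge
mediation has been used to split two of them, the observed vacuum and its
mirror image, but their stability was assumed and a small splitting needed
fine tuning. We minimize the two loop gauge mediated potential analytically
over the entire family, including squark and slepton directions. Every global
minimum conserves colour and $R$ parity, and for a small enough
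singlet-bidoublet coupling it breaks parity maximally. Under a simple
condition on the messenger charges it has the Standard Model gauge group
whenever $\sin^2\theta_W\geq 0.212$. Neither tachyonic sleptons nor
nonrenormalizable terms are needed. We also obtain the light scalar masses,
the pressure across a domain wall and a bound on its tension, and give a
messenger sector in which the pressure is small without any cancellation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Left-Right symmetric theories \cite{LR} trace the handedness of the weak
interaction to the vacuum. With supersymmetry (SUSY) and triplet Higgs fields
they also account for $R$ parity. The difficulty is to obtain the right
vacuum. Kuchimanchi and Mohapatra \cite{KM} showed that at tree level the
minimal models have no parity breaking ground state which conserves both
electric charge and $R$ parity.

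Several remedies are known. One can add further triplets \cite{ABS}, or use
nonrenormalizable terms at a high parity breaking scale \cite{AMS,CM}. Babu
and Mohapatra (BM) \cite{BM} kept only one extra singlet and found that
Majorana Yukawa loops can favour the charge conserving vacuum. They set the
left-handed triplets to zero by assumption, and needed a negative soft mass
squared for the right-handed sleptons. The one loop analysis was extended in
\cite{BP}, and completed numerically for TeV scale breaking in \cite{Basso}.
Closest to our subject, Chacko and Mohapatra \cite{CM} noticed that gauge
mediated SUSY breaking (GMSB), with messengers below the parity scale, makes
the charge conserving vacuum at least a local minimum.

Cosmology adds a second demand. The vacuum and its mirror image must differ in
energy, or else stable domain walls form. Mishra, Sarkar and Yajnik (MSY)
\cite{MSY} produced this difference with messengers coupled to a parity odd
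hidden sector field. They found the BM model the better suited of the two they
studied, but their criterion for late wall decay required a tuning of up to
one part in $10^8$ even there. Later work reviewed this mechanism or turned to
Planck suppressed effects \cite{later}. The MSY construction also leaves a gap.
It takes the vacuum from \cite{BM}, whereas its messengers give the sleptons
a \emph{positive} mass squared.

Here we show that GMSB can by itself select the observed vacuum out of all the
supersymmetric ones. When the messengers are not much heavier than the $W_R$,
their effect is not captured by soft masses. The full two loop potential along
a flat direction is known from de Gouv\^ea, Moroi and Murayama \cite{dGMM} and
from Intriligator and Sudano \cite{IS}. Our new ingredient is that this
potential is an increasing and concave function of the gauge boson mass
\emph{matrix}. This reduces the minimization over the whole moduli space to a
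comparison of a few explicit energies. The general idea that gauge interactions
align degenerate vacua goes back to \cite{align}. To our knowledge the global
minimum of the present model under GMSB has not been determined before.

We describe the model in sec.~\ref{sec:model} and the potential in
sec.~\ref{sec:pot}, leaving a positivity proof to appendix \ref{sec:app}.
The ground state is found in sec.~\ref{sec:ground}. Section \ref{sec:walls}
treats the domain walls, and sec.~\ref{sec:custom} removes the tuning.
We summarize the results and their limits in sec.~\ref{sec:concl}.

\section{The minimal model and its messengers}
\label{sec:model}

The gauge group is $SU(3)_c\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$.
Besides quarks and leptons the BM model contains
\begin{gather}
\Delta=(1,3,1,2),\quad \bar\Delta=(1,3,1,-2),\quad
\Delta_c=(1,1,3,-2),\quad \bar\Delta_c=(1,1,3,2),\nonumber\\
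\Phi_{1,2}=(1,2,2,0),\qquad S=(1,1,1,0).
\end{gather}
We write the triplets as complex 3-vectors and the bidoublets as complex
4-vectors of $SO(4)$, all canonically normalized. After a unitary change of
basis the superpotential is
\begin{equation}
W=W_Y+S\Big[\lambda\,\Delta\cdot\bar\Delta+\lambda\,\Delta_c\cdot\bar\Delta_c
+\sum_i\kappa_i\,\Phi_i\cdot\Phi_i-M_R^2\Big],\qquad M_R^2\equiv\lambda v^2,
\label{eq:W}
\end{equation}
with $\lambda>0$ and $\kappa_i\geq0$. Here $W_Y$ contains the Dirac and
Majorana Yukawa couplings. We use only that it is bilinear in quarks and
leptons. The moduli space is the set of all $F$ and $D$ flat configurations.

Let $g$ be the $SU(2)$ coupling and $g_B$ the coupling to $(B-L)/2$. Then
\begin{equation}
r\equiv\frac{g_B^2}{g^2}=\frac{\sin^2\theta_W}{\cos2\theta_W},
\end{equation}
evaluated at the scale $v$. At the weak scale $r=0.43$, and it grows with
energy. One loop running, with superpartners and light triplets at 3 TeV,
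gives $r\simeq0.58$ and $g^2\simeq0.49$ at 1 PeV.

The messengers are vector-like pairs with
$W=\sum_j(M_j+\theta^2F_j)\Psi_j\bar\Psi_j$. They have no vacuum expectation
values (vev's) and interact with visible fields only through gauge forces.
We assume throughout that
\begin{equation}
0<|F_j|\leq|M_j|^2/\sqrt2,
\label{eq:Fbound}
\end{equation}
and that each gauge factor acts on some messenger. The MSY sector is the case
\begin{equation}
W=(yX+y'X')\Psi_L\bar\Psi_L+(yX-y'X')\Psi_R\bar\Psi_R .
\label{eq:MSY}
\end{equation}
Here $X$ is parity even, $X'$ is parity odd, and $\Psi_L$ is neutral under
$SU(2)_R$ with mirror image $\Psi_R$. The two sets have
\begin{equation}
M_\pm=y\vev{X}(1\pm\tan\sigma),\qquad F_\pm=y\vev{F_X}(1\pm\tan\gamma),
\end{equation}
which defines $\gamma$ and $\sigma$. The quantity tuned in \cite{MSY} is
$\gamma-\sigma$.

\section{The gauge mediated potential}
\label{sec:pot}

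At a point $\phi$ of the moduli space the gauge boson mass matrix is
\begin{equation}
\MM_{AB}=2g_Ag_B\,{\rm Re}\,\phi^\dagger T_AT_B\phi .
\label{eq:MM}
\end{equation}
It is a sum over multiplets. Each charged multiplet with a vev contributes a
nonzero positive semidefinite matrix.

At two loops, SUSY breaking enters the $\phi$ dependent vacuum energy through
one messenger loop closed by one propagator of the vector multiplet. Let
$s=p^2$ be the Euclidean momentum squared. The messenger loop adds $g^2C_1(s)$,
$g^2C_{1/2}(s)$ and $g^2C_0(s)$ to the quadratic terms of the gauge boson, the
gaugino and the auxiliary field $D$ \cite{MSS}. There is no $D$ tadpole,
because the loop is symmetric under $\Psi_j\leftrightarrow\bar\Psi_j$.

To find the propagators put $e_A=\sqrt2g_AT_A\phi$. By $D$ flatness
$e_A^\dagger e_B=\MM_{AB}$. By gauge invariance and $F$ flatness
$W_{mn}(e_A)_n=0$, so the chiral fields which mix with the vector multiplets
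have no superpotential mass. The transverse gauge boson, gaugino and $D$
propagators are therefore the massless ones multiplied by the same matrix
$s(s+\MM)^{-1}$. The gaugino propagator has no Majorana part, so the gaugino
mass insertion does not contribute. Counting components, we get
\begin{equation}
V=\frac12\int\frac{d^4p}{(2\pi)^4}\,
\Tr\Big[g^2(3C_1-4C_{1/2}+C_0)\,\frac{s}{s+\MM}\Big].
\end{equation}
This is the matrix form of eq.~(3.1) of \cite{IS}. Dropping a constant, we
write it as
\begin{equation}
V(\MM)=\II\Big[\Tr w(s)\frac{\MM}{s+\MM}\Big],\qquad
\II[f]\equiv\frac{1}{2(16\pi^2)^2}\int_0^\infty s\,ds\,f(s).
\label{eq:V}
\end{equation}
The matrix $w$ is diagonal. On the factor $a=3,L,R,B$ it equals
\begin{equation}
w_a(s)=g_a^2\sum_jN_{aj}\,k(s;M_j,F_j).
\end{equation}
The index $N_{aj}$ is 1 for a pair of fundamentals, and $N_{Bj}$ is twice the
sum of $[(B-L)/2]^2$ over $\Psi_j$. The kernel $k$ is given in appendix
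\ref{sec:app}. We prove there that (\ref{eq:Fbound}) implies $k(s)>0$ for
every $s>0$, to all orders in $F_j$.

Now move along a line $\MM+\tau E$ of positive semidefinite matrices, with
$E\neq0$, and put $G=(s+\MM+\tau E)^{-1}$. Then
\begin{equation}
\frac{dV}{d\tau}=\II\big[s\,\Tr wGEG\big],\qquad
\frac{d^2V}{d\tau^2}=-2\,\II\big[s\,\Tr w\,(GE)\,G\,(GE)^T\big].
\label{eq:deriv}
\end{equation}
Both $w$ and $G$ are positive definite. The first derivative is thus positive
when $E\geq0$, and the second is always negative. Hence \emph{$V$ is strictly
increasing and strictly concave in $\MM$.}

Soft masses are the term of (\ref{eq:V}) linear in $\MM$. For $w_L=w_R$ that
term depends on the triplets only through their total norm, and cannot choose
their direction. The curvature of $V$ makes the choice.

\section{The ground state}
\label{sec:ground}

\subsection{Breaking of parity}

Introduce the combinations
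\begin{equation}
P=\frac{\Delta+\bar\Delta^*}{\sqrt2},\qquad
\tilde P=\frac{\Delta-\bar\Delta^*}{\sqrt2},\qquad
\Phi_i=A_i+i\tilde A_i ,
\end{equation}
with $A_i,\tilde A_i$ real, and define $P_c,\tilde P_c$ likewise. Both $P$ and
$\tilde P$ transform as $\Delta$. Cross terms cancel in (\ref{eq:MM}), so that
\begin{equation}
\MM=\MM[P]+\MM[P_c]+\sum_i\MM[A_i]+\MM_{\rm rest}.
\label{eq:split}
\end{equation}
The matrix $\MM_{\rm rest}\geq0$ collects the fields with a tilde, the squarks
and the sleptons. Define the weights
\begin{equation}
p_L=\frac{|P|^2}{2v^2},\qquad p_R=\frac{|P_c|^2}{2v^2},\qquad
p_i=\frac{\kappa_i|A_i|^2}{M_R^2}.
\end{equation}
Since ${\rm Re}\,\Delta\cdot\bar\Delta=(|P|^2-|\tilde P|^2)/2$, the real part
of $F_S=0$ reads
\begin{equation}
p\equiv\sum_\alpha p_\alpha
=1+\frac{|\tilde P|^2+|\tilde P_c|^2}{2v^2}
+\sum_i\frac{\kappa_i|\tilde A_i|^2}{M_R^2}\ \geq\ 1 .
\end{equation}

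For each $\alpha$ with $p_\alpha>0$, keep only the corresponding field $P$,
$P_c$ or $A_i$ and rescale it to unit weight. We call the result a pure
configuration. It has $\Delta=\bar\Delta^*$, or $\Delta_c=\bar\Delta_c^*$, or
a real $\Phi_i$, and all other fields vanish. It is $F$ and $D$ flat, and so
lies in the moduli space. Let $\MM_\alpha$ be its mass matrix. Using
monotonicity twice and then concavity,
\begin{equation}
V(\MM)\ \geq\ V\Big(\sum_\alpha p_\alpha\MM_\alpha\Big)
\ \geq\ V\Big(\sum_\alpha\frac{p_\alpha}{p}\MM_\alpha\Big)
\ \geq\ \sum_\alpha\frac{p_\alpha}{p}\,V(\MM_\alpha).
\label{eq:chain}
\end{equation}

The pure configurations form a compact set, so the lowest of them is a global
minimum. At any global minimum all three inequalities must be equalities.
The first forces every charged field not counted in the weights to vanish,
including all squarks and sleptons. The last forces the matrices $\MM_\alpha$
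with $p_\alpha>0$ to coincide. Now $\MM_L$ vanishes on the $SU(2)_R$ generators
and not on those of $SU(2)_L$, the reverse holds for $\MM_R$, and a bidoublet
matrix vanishes on neither. Only one of the three kinds of field can therefore
have a vev. In particular, left and right triplets never condense together.

\subsection{Conservation of electric charge}

It remains to orient a pure triplet. A $B-L$ rotation makes $P_c\cdot P_c$ real
and nonnegative, so that the real and imaginary parts of $P_c$ are orthogonal.
An $SU(2)_R$ rotation then gives
\begin{equation}
P_c=\sqrt2\,v\,(\cos\chi,\ i\sin\chi,\ 0),\qquad 0\leq\chi\leq\pi/4 .
\end{equation}
Put $t=\sin^22\chi$. In the basis $(W_R^1,W_R^2,W_R^3,B)$, and up to the sign
of the off-diagonal entry,
\begin{equation}
\MM=4g^2v^2\left[{\rm diag}(\sin^2\chi,\cos^2\chi)\oplus
\begin{pmatrix}1&\sqrt{rt}\\ \sqrt{rt}&r\end{pmatrix}\right].
\label{eq:Mpure}
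\end{equation}
With $z=s/(4g^2v^2)$, eq.~(\ref{eq:V}) becomes
\begin{equation}
V(t)=\II\left[3w_R+w_B-\frac{w_R\,z(2z+1)}{z^2+z+t/4}
-z\,\frac{w_R(z+r)+w_B(z+1)}{(z+1)(z+r)-rt}\right].
\label{eq:Vt}
\end{equation}
Each fraction is a positive constant divided by a positive linear function of
$t$. Thus $V(t)$ is strictly concave, and its minimum is at an end point.

The end $t=1$ is the neutral vacuum $N_R$, with the Standard Model gauge group
and heavy boson masses
\begin{equation}
M_{W'}^2=2g^2v^2,\qquad M_{Z'}^2=4(1+r)g^2v^2 .
\end{equation}
The end $t=0$ is the charge breaking vacuum $C_R$ of \cite{KM,BM}. We denote
their mirror images by $N_L$ and $C_L$. The energies are conveniently written
in terms of
\begin{equation}
U_a(m^2)=\II\Big[w_a(s)\frac{m^2}{s+m^2}\Big].
\end{equation}
We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For any messengers of the kind
described in sec.~\ref{sec:model}, every global minimum of the two loop
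potential on the moduli space is of one of the types $N_{L}$, $N_R$, $C_{L}$,
$C_R$, $\Phi$ of table \ref{tab:vac}. All of these conserve colour and $R$
parity.}
\medskip

\begin{table}
\begin{center}
\begin{tabular}{c|c|c}
\hline
Type & Unbroken electroweak group & Energy\\ \hline\hline
$N_R$ & $SU(2)_L\otimes U(1)_Y$ &
$2U_R(M_{W'}^2)+[U_R(M_{Z'}^2)+rU_B(M_{Z'}^2)]/(1+r)$\\
$C_R$ & $SU(2)_L\otimes U(1)_R$ & $2U_R(2M_{W'}^2)+U_B(2rM_{W'}^2)$\\
$\Phi$ & $SU(2)_{L+R}\otimes U(1)_{B-L}$ &
$\frac32\,[U_L(g^2M_R^2/\kappa)+U_R(g^2M_R^2/\kappa)]$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The possible ground states. The entries for $N_L$ and $C_L$ follow by
$L\leftrightarrow R$. Here $\kappa=\max_i\kappa_i$, and the last row is absent
if $\kappa=0$. In that row the three axial gauge bosons have mass squared
$g^2M_R^2/\kappa$.}
\label{tab:vac}
\end{table}

The bidoublet vacuum is easily excluded. Since $k$ falls no faster than
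$1/s^2$, the function $U_a(m^2)$ increases without bound. There is thus a unique
$\kappa_0>0$ at which $V(\Phi)=\min[V(N_L),V(N_R)]$, and $\Phi$ is not a ground
state for $\kappa<\kappa_0$. In this range the ground state breaks one $SU(2)$
and leaves the other intact, even if the messengers respect parity exactly.

The choice between the two triplet vacua is decided by the sign of
\begin{equation}
V(C_R)-V(N_R)=\II\left[\frac1{z+1+r}\left(
w_R\frac{(2r-1)z-1}{(z+1)(2z+1)}+w_B\frac{r}{z+r}\right)\right].
\label{eq:CN}
\end{equation}
If $w_B\geq w_R$, the integrand is at least
\begin{equation}
w_R\,\frac{z\,[(4r-1)z+2r^2+2r-1]}{(z+1)(2z+1)(z+r)(z+1+r)} .
\end{equation}
This is positive for all $z>0$ when $r\geq(\sqrt3-1)/2$. The same argument
applies on the left side, and we arrive at our main result.

\medskip\noindent\textbf{Result 2.} \emph{Suppose in addition that
$\kappa<\kappa_0$ and}
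\begin{equation}
w_B(s)\geq w_L(s),\,w_R(s)\ \ \text{\emph{for all }}s,\qquad
\sin^2\theta_W\geq\frac{3-\sqrt3}{6}\simeq0.2113 .
\label{eq:cond}
\end{equation}
\emph{Then, for any ratio of $v$ to the messenger masses, the global minimum
is the lower of $N_R$ and $N_L$. If $V(N_R)<V(N_L)$, the Standard Model vacuum
is the unique ground state up to gauge transformations.}
\medskip

The measured weak angle satisfies (\ref{eq:cond}). The condition on $w_B$ asks
for messengers with enough $B-L$ charge; such messengers were used for other
purposes in \cite{MN}. For example, take in (\ref{eq:MSY})
\begin{equation}
\Psi_L=(1,2,1,-1)\oplus(1,1,1,2)\oplus(3,1,1,-2/3).
\label{eq:example}
\end{equation}
Each side has $SU(2)$ index 1 and $N_B=1+2+2/3$. Hence
$w_B=\frac{11}3r\,(w_L+w_R)$, and (\ref{eq:cond}) holds for all $\gamma$ and
$\sigma$ allowed by (\ref{eq:Fbound}).

\subsection{The light scalars}

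The light doubly charged scalar corresponds to $\chi=\pi/4+\delta\chi$. Its
kinetic term is $2v^2(\partial\chi)^2$, and $t\simeq1-4\,\delta\chi^2$. So
$m_{++}^2=-2V'(1)/v^2$, and (\ref{eq:Vt}) gives
\begin{equation}
m_{++}^2=\frac{4g^2}{(16\pi^2)^2}\int_0^\infty ds\left[
r\,\frac{w_R(z+r)+w_B(z+1)}{(z+1+r)^2}-\frac{4w_Rz^2}{(2z+1)^3}\right].
\label{eq:mpp}
\end{equation}
By concavity $m_{++}^2>2[V(C_R)-V(N_R)]/v^2$, which is positive under
(\ref{eq:cond}). This is the state which is massless or tachyonic at tree level
\cite{BM,Basso}.

The light left-handed triplet corresponds to a small $p_L$ with $p_R=1-p_L$.
Its mass squared is $(dV/dp_L)/2v^2$. In units of $4g^2v^2$, the matrix
$E=d\MM/dp_L$ has trace 2 on $SU(2)_L$. On $(W_R^a,B)$ it is minus the matrix
in (\ref{eq:Mpure}) at $t=1$, with the $BB$ entry set to zero. Entries mixing
the two blocks do not contribute to the first derivative in (\ref{eq:deriv}),
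and we find
\begin{equation}
m_\Delta^2=\frac{g^2}{(16\pi^2)^2}\int_0^\infty ds\left[2w_L
-w_R\Big(\frac{4z^2}{(2z+1)^2}+\frac{z^2-r^2}{(z+1+r)^2}\Big)
+w_B\frac{r(2z+1)}{(z+1+r)^2}\right].
\label{eq:mL}
\end{equation}
This is positive whenever $w_L\geq w_R$. As a check, for $z\to0$ the two
formulae reduce to the usual GMSB masses of a hypercharge 2 singlet and a
hypercharge 1 triplet. That is the limit considered in \cite{CM}.

Complete $SO(10)$ multiplets, which MSY had in mind, need not obey
(\ref{eq:cond}). Let $\Psi_L\oplus\Psi_R$ be a ${\bf16}$, with $w_L\geq w_R$.
Then $w_B=r(w_L+w_R)/3\geq2rw_R/3$. The first term of the integrand of
(\ref{eq:mpp}) is at least
\begin{equation}
w_R\cdot\frac{r}{z+1+r}\cdot\frac{z+r(2z+5)/3}{z+1+r},
\end{equation}
and both fractions increase with $r$. For $r\geq1/2$ the whole integrand is
therefore at least
\begin{equation}
w_R\,\frac{16z^4-8z^3+38z+5}{3(2z+3)^2(2z+1)^3}>0 .
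\end{equation}
The $A_i$ have positive mass squared for small $\kappa$, by monotonicity.
These three kinds of mode do not mix, as their Standard Model charges differ.
All other directions raise $V$ by the first two steps of (\ref{eq:chain}).
So $N_R$ is a local minimum for these messengers too, at any value of $v$, and
(\ref{eq:CN}) decides whether it is the global one.

\subsection{Higgsino masses and higher orders}
\label{sec:limits}

The left-handed and doubly charged triplet higgsinos have mass
$\mu=\lambda\vev S$, which vanishes in the vacua above. As in \cite{BM,DLS} it
can be induced by a soft tadpole $-(TS+{\rm h.c.})$. The origin of $T$ is the
usual $\mu$ problem of GMSB, and we treat it as a parameter. On the branch
without squark or slepton vev's, eliminating $S$ adds $-|T|^2/m_S^2$ to the
potential, where
\begin{equation}
m_S^2=\lambda^2\big(|P|^2+|\tilde P|^2+|P_c|^2+|\tilde P_c|^2\big)
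+4\sum_i\kappa_i^2\big(|A_i|^2+|\tilde A_i|^2\big).
\end{equation}
The new term is increasing and concave in $m_S^2$, and $m_S^2$ decomposes as in
(\ref{eq:split}). So (\ref{eq:chain}) still holds on this branch.

All configurations with $p_L+p_R=p=1$ shift by the same amount $-2|\mu|^2v^2$,
where $|\mu|=|T|/2\lambda v^2$. Equations (\ref{eq:CN}), (\ref{eq:mpp}) and
(\ref{eq:mL}) are unchanged, as are the wall properties below. A bidoublet
vacuum with $\kappa_i>0$ shifts by $-|\mu|^2v^2\lambda/\kappa_i$, and this must
be included when it is compared with $N_R$. For $T\neq0$ we make no claim about
distant squark and slepton directions.

Results 1 and 2 are exact statements about the two loop potential. Restricting
to the moduli space requires $gv$ and $\lambda v$ to be well above the soft
masses. Three loop terms, which include the Yukawa effect of \cite{BM} and
radiative electroweak breaking, carry a further loop factor. They can reorder
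vacua whose two loop energies are close. This happens for messengers much
heavier than $M_{W'}$, where $V$ is nearly linear in $\MM$. The mechanism is
therefore meant for messenger masses up to about $M_{W'}$.

\section{Cosmology of the domain walls}
\label{sec:walls}

From table \ref{tab:vac}, the zero temperature pressure across a wall between
$N_L$ and $N_R$ is
\begin{equation}
\delta\rho=V(N_L)-V(N_R)
=\II\left[(w_L-w_R)\Big(\frac2{2z+1}+\frac1{z+1+r}\Big)\right].
\label{eq:bias}
\end{equation}
At leading order in $F$ we may insert the kernel (\ref{eq:klead}). For the
sector (\ref{eq:MSY}), with $SU(2)$ index $N$ on each side,
\begin{equation}
\delta\rho=\frac{4Ng^4v^2}{(16\pi^2)^2}
\left[\Big|\frac{F_+}{M_+}\Big|^2H(M_+)-\Big|\frac{F_-}{M_-}\Big|^2H(M_-)\right],
\label{eq:bias2}
\end{equation}
where
\begin{equation}
H(M)=\sum_{m=M_{W'},M_{Z'}}\int_0^1dx\int_0^\infty
\frac{\tau\,d\tau}{(\tau+1)^2\,[\tau+x(1-x)m^2/|M|^2]} .
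\end{equation}

For heavy messengers $H\to2$, and we recover the estimate
$\delta\rho\sim\delta m^2v^2$ of \cite{MSY}. At finite mass $H$ is strictly
increasing in $|M|$. The choice $\gamma=\sigma$, which equates the two ratios
$F_\pm/M_\pm$, therefore does not cancel the pressure unless $|M_+|=|M_-|$ also.

A wall need not exist at all. The stability of $N_L$ is governed by
(\ref{eq:mL}) with $L\leftrightarrow R$. For heavy messengers the integrand
tends to $2(w_R-w_L)$, so a fixed asymmetry favouring $N_R$ turns $N_L$ into a
saddle point. For light messengers the integrand is positive and $N_L$ is
metastable.

When the two vacua are degenerate ground states we can bound the tension
$\Sigma$. Take the path
\begin{equation}
P=v\sin\vartheta\,(1,i,0),\qquad P_c=v\cos\vartheta\,(1,i,0).
\end{equation}
It stays in the moduli space and has kinetic term $2v^2(\partial\vartheta)^2$.
Along it $\MM$ is linear in $\sin^2\vartheta$. By concavity $V$ lies below its
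tangents at both ends, so
\begin{equation}
V-V(N_R)\leq2v^2m_\Delta^2\min(\sin^2\vartheta,\cos^2\vartheta).
\end{equation}
The least tension over all paths then obeys
\begin{equation}
\Sigma\ \leq\ 2\sqrt2\,v\int_0^{\pi/2}d\vartheta\,\sqrt{V-V(N_R)}
\ \leq\ (8-4\sqrt2)\,m_\Delta v^2 .
\label{eq:tension}
\end{equation}
The walls are thus much lighter than the dimensional estimate $v^3$.

The cosmological consequences are order of magnitude estimates. A scaling
network collapses at a Hubble rate of about $\delta\rho/\Sigma$ \cite{Saikawa}.
Its share of the energy is then about $\Sigma^2/(\delta\rho\,M_{Pl}^2)$. For
$v\leq1$ PeV, $m_\Delta\leq4$ TeV and $\delta\rho\geq(10\ {\rm GeV})^4$,
collapse occurs long before nucleosynthesis and the share is below $10^{-8}$.
Such walls are harmless, but they do not dilute relics. Dilution at this scale
would need the frustrated network assumed in \cite{MSY}, and we do not show
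that one forms.

\section{A messenger sector without fine tuning}
\label{sec:custom}

The criterion of \cite{MSY} is $\delta\rho\sim T_D^4$, with $T_D$ between 10
and $10^3$ GeV. Such a small pressure can be obtained without a cancellation in
(\ref{eq:bias2}). In this section Left-Right symmetry means the holomorphic
exchange used in (\ref{eq:MSY}), imposed on $W_Y$ as well. It allows a common
supersymmetric mass $M_*$ for $\Psi_L$ and $\Psi_R$. We include this mass, and
add light messengers which are their own mirror images:
\begin{align}
W={}&yX\Big(\tfrac12\Xi\cdot\Xi+\Psi_3\bar\Psi_3+\Psi_1\bar\Psi_1\Big)\nonumber\\
&+(M_*+yX+y'X')\Psi_L\bar\Psi_L+(M_*+yX-y'X')\Psi_R\bar\Psi_R .
\end{align}
Here $\Xi=(1,2,2,0)$, $\Psi_3=(3,1,1,-2/3)$ and $\Psi_1=(1,1,1,2)$, while
$\Psi_L$ is as in (\ref{eq:example}). The couplings of $X$ are taken equal only
for brevity. Each light bilinear is even under the exchange, so the symmetry
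forbids its coupling to $X'$.

The light sector has $w_L=w_R$ and $w_B=\frac83r\,w_R$. Result 2 applies,
since $r>3/8$. As $M_*\to\infty$ the field $X'$ decouples and the exchange is an
exact symmetry of what remains. Then $\delta\rho=0$ to all orders in
perturbation theory, for any $\gamma$ and $\sigma$.

At order $1/M_*$ the heavy threshold splits the gauge couplings, as in models
with a parity odd singlet \cite{CMP}. One loop matching gives
\begin{equation}
\frac1{g_L^2}-\frac1{g_R^2}=-\frac1{8\pi^2}
\ln\left|\frac{M_*+y\vev X+y'\vev{X'}}{M_*+y\vev X-y'\vev{X'}}\right|,
\end{equation}
and hence
\begin{equation}
\eta\equiv\frac{g_L^2-g_R^2}{g^2}\simeq
\frac{g^2}{4\pi^2}\,{\rm Re}\,\frac{y'\vev{X'}}{M_*}.
\end{equation}
The two couplings $\lambda$ in (\ref{eq:W}) also run apart. We keep the gauge
terms in the running. Then $16\pi^2\,d\ln\lambda/d\ln Q$ contains $-8g^2$, and
$8\pi^2\,dg^2/d\ln Q=7g^4$. The difference $g_L^{-2}-g_R^{-2}$ does not run, so
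\begin{equation}
\ln\frac{\lambda_L}{\lambda_R}
=\frac{\eta}{2\pi^2g^2}\int_v^{M_*}g^4(Q)\,d\ln Q
=\frac47\,\eta\Big(\frac{g^2(M_*)}{g^2}-1\Big).
\end{equation}
The energy of each neutral vacuum depends on the $g$ and the $v^2=M_R^2/\lambda$
of its own side. For $\vev{F_{X'}}=0$ we obtain, in this approximation,
\begin{equation}
\delta\rho=\eta\left[\frac{\partial}{\partial\ln g^2}
-\frac47\Big(\frac{g^2(M_*)}{g^2}-1\Big)\frac{\partial}{\partial\ln v^2}\right]V(N_R),
\label{eq:natural}
\end{equation}
with $g_B$ held fixed. A nonzero $\vev{F_{X'}}$ also splits the gaugino masses at
order $1/M_*$. By power counting this adds a term of the same order when
$\tan\gamma\sim\tan\sigma$.

As an example take $v=y\vev X=10^6$ GeV and $\vev{F_X}/\vev X=5\times10^5$ GeV.
The triplet scalars then have masses in the TeV range, and
$V(N_R)\sim10^{19}\ {\rm GeV}^4$. Choose $\tan\sigma=0.1$ and
$M_*=10^{11}$ GeV, which is below the $B-L$ Landau pole. This gives
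$\eta\simeq10^{-8}$, and $\delta\rho^{1/4}$ is several hundred GeV, inside the
range asked for in \cite{MSY}. The factor $10^{-8}$, which there had to come
from $\gamma-\sigma$, is here a loop factor times a radiatively stable ratio of
mass scales. As with any hidden sector bias, $\vev{X'}$ must have one sign
across the observable Universe, for instance by being fixed during inflation.

\section{Conclusion}
\label{sec:concl}

In \cite{MSY} gauge mediation only split two vacua whose stability was taken
for granted. We have shown that at two loops it determines the ground state of
the minimal model. Monotonicity of the potential removes the squark and slepton
vev's, and concavity prevents left and right triplets from condensing together.
Under (\ref{eq:cond}) and for $\kappa<\kappa_0$, the remaining choice conserves
electric charge. The result of \cite{KM} is evaded because the potential is not
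a sum of soft terms. The mechanism leaves a doubly charged scalar and a
left-handed triplet near the superpartner scale, with the masses
(\ref{eq:mpp}) and (\ref{eq:mL}).

The same potential gives the wall pressure (\ref{eq:bias}) and the tension
bound (\ref{eq:tension}). With heavy parity sensitive messengers the pressure
meets the criterion of \cite{MSY} without tuning $\gamma$ against $\sigma$.
We have not obtained dilution of relics, and the small tension disfavours it at
the PeV scale. Leptogenesis, the origin of the singlet tadpole and a fit to the
electroweak and flavour data also lie outside this analysis.

\appendix
\section{Positivity of the messenger kernel}
\label{sec:app}

Take $M$ and $F$ real and positive, and write
\begin{equation}
d=M^2+x(1-x)s,\qquad u=2x-1,\qquad q=1-u^2=4x(1-x),\qquad \zeta=F/d .
\end{equation}
The messenger scalars have masses squared $M^2\pm F$. In Feynman parameter form
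the one loop functions of \cite{MSS}, per unit index and up to a common
constant, are
\begin{align}
16\pi^2C_0&=-\int_0^1dx\,\ln(d+uF),\\
16\pi^2C_{1/2}&=-\int_0^1dx\,x\ln(d^2-x^2F^2),\\
16\pi^2C_1&=-\int_0^1dx\,\Big[\tfrac12u^2\ln(d^2-F^2)+q\ln d\Big].
\end{align}
The kernel is $k=-16\pi^2(3C_1-4C_{1/2}+C_0)$. After symmetrizing under
$x\to1-x$ the terms in $\ln d$ cancel. Expanding the remaining logarithms gives
\begin{equation}
k=\frac12\int_0^1dx\sum_{n\geq1}\frac{a_n}{n}\,\zeta^{2n},\qquad
a_n=4x^{2n+1}+4(1-x)^{2n+1}-3u^2-u^{2n}.
\end{equation}
Direct expansion shows that $a_1=q$ and $a_2=q^2/4$.

For the higher terms let $b_m=x^m+(1-x)^m$. We have $b_2=1-q/2$ and
$b_{m+1}=b_m-qb_{m-1}/4$, with $b_{m-1}\leq1$ for $m\geq2$. By induction
$b_m\geq1-mq/4$. Together with $u^{2n}\leq u^2$ this gives
\begin{equation}
a_n\ \geq\ 4-(2n+1)q-4(1-q)=(3-2n)q\ \geq\ -2nq .
\end{equation}
Using this for $n\geq3$, and dropping the nonnegative term $n=2$, we obtain
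\begin{equation}
k\ \geq\ \frac12\int_0^1dx\,q\,\zeta^2\Big(1-\frac{2\zeta^4}{1-\zeta^2}\Big)
=\frac12\int_0^1dx\,q\,\zeta^2\,\frac{(1-2\zeta^2)(1+\zeta^2)}{1-\zeta^2}.
\end{equation}
Under (\ref{eq:Fbound}), $\zeta^2<1/2$ for $s>0$ and $0<x<1$. Hence $k>0$.
Keeping only $1/4\leq x\leq3/4$ also shows that $k\geq{\rm const}/s^2$ at large
$s$, as used in sec.~\ref{sec:ground}.

The leading term,
\begin{equation}
k\simeq2F^2\int_0^1dx\,\frac{x(1-x)}{[M^2+x(1-x)s]^2},
\label{eq:klead}
\end{equation}
is the kernel of \cite{dGMM}. The first two terms give
$\int_0^\infty k\,ds=2(F/M)^2[1+F^2/(36M^4)+\dots]$. This reproduces the known
GMSB scalar mass and its first correction \cite{Martin}, and so checks the
normalization of (\ref{eq:V}).

\begin{thebibliography}{99}
\bibitem{LR} R.~N.~Mohapatra and J.~C.~Pati, Phys. Rev. D {\bf11}, 2558 (1975);
G.~Senjanovi\'c and R.~N.~Mohapatra, Phys. Rev. D {\bf12}, 1502 (1975).
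\bibitem{KM} R.~Kuchimanchi and R.~N.~Mohapatra, Phys. Rev. D {\bf48}, 4352
(1993); Phys. Rev. Lett. {\bf75}, 3989 (1995).
\bibitem{ABS} C.~S.~Aulakh, K.~Benakli and G.~Senjanovi\'c, Phys. Rev. Lett.
{\bf79}, 2188 (1997).
\bibitem{AMS} C.~S.~Aulakh, A.~Melfo and G.~Senjanovi\'c, Phys. Rev. D {\bf57},
4174 (1998).
\bibitem{CM} Z.~Chacko and R.~N.~Mohapatra, Phys. Rev. D {\bf58}, 015003 (1998).
\bibitem{BM} K.~S.~Babu and R.~N.~Mohapatra, arXiv:0807.0481.
\bibitem{BP} K.~S.~Babu and A.~Patra, arXiv:1412.8714.
\bibitem{Basso} L.~Basso, B.~Fuks, M.~E.~Krauss and W.~Porod, arXiv:1503.08211.
\bibitem{MSY} S.~Mishra, A.~Sarkar and U.~A.~Yajnik, arXiv:0812.0868.
\bibitem{later} S.~Mishra and U.~A.~Yajnik, arXiv:0911.1578; D.~Borah and
U.~A.~Yajnik, arXiv:1107.5438; U.~A.~Yajnik, arXiv:1702.03420.
\bibitem{dGMM} A.~de Gouv\^ea, T.~Moroi and H.~Murayama, Phys. Rev. D {\bf56},
1281 (1997).
\bibitem{IS} K.~Intriligator and M.~Sudano, arXiv:0807.3942; see also
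E.~Gorbatov and M.~Sudano, arXiv:0802.0555.
\bibitem{align} M.~E.~Peskin, Nucl. Phys. B {\bf175}, 197 (1980); J.~Preskill,
Nucl. Phys. B {\bf177}, 21 (1981).
\bibitem{MSS} P.~Meade, N.~Seiberg and D.~Shih, arXiv:0801.3278.
\bibitem{MN} R.~N.~Mohapatra and S.~Nandi, arXiv:hep-ph/9702291.
\bibitem{DLS} G.~R.~Dvali, G.~Lazarides and Q.~Shafi, Phys. Lett. B {\bf424},
259 (1998).
\bibitem{Saikawa} K.~Saikawa, Universe {\bf3}, 40 (2017).
\bibitem{CMP} D.~Chang, R.~N.~Mohapatra and M.~K.~Parida, Phys. Rev. Lett.
{\bf52}, 1072 (1984).
\bibitem{Martin} S.~P.~Martin, Phys. Rev. D {\bf55}, 3177 (1997).
\end{thebibliography}

\end{document}
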